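# Border rank lower bounds from Hilbert series: direct sums and weighted matrix multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the border rank of a general tensor in a linear space $L$ from below by one value of the Hilbert series of the ideal generated by $L$. The bound adds over direct sums. We deduce that Strassen's direct sum conjecture holds up to an absolute constant, for both rank and border rank, for any number of general tensors of the same format. We also show that $n\times n$ matrix multiplication with general weights has border rank $\Omega(n^{5/2})$, so it is polynomially harder than ordinary matrix multiplication, and that there are tight tensors of size $n$ with border rank $\Omega(n^{3/2})$. Two upper bounds show that the hypotheses of the direct sum theorem are needed.

## 1. Introduction

We work over $\mathbb C$, and write $R(T)$ for rank and $\underline R(T)$ for border rank. For a linear space $L$ of tensors, put
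$$\underline R(L)=\max_{T\in L}\underline R(T).$$
The maximum is attained on a dense Zariski open subset of $L$, so it is the border rank of a *general* element. If $L$ consists of all tensors with a given support, any coefficients that are algebraically independent over $\mathbb Q$ attain it.

A general $n\times n\times n$ tensor has border rank about $n^2/3$. A central problem is to prove strong lower bounds for tensors with structure, such as symmetry, sparsity or a direct sum decomposition.

### Previous results

**Flattenings and substitution.** Gondi [Go] used Young flattenings to prove bounds approaching twice the largest dimension for $GL(V)$-invariant tensors. Landsberg and Michałek [LM] reached $2.02n$ for explicit tight tensors. Lovitz [Lo] reached $3n-o(n)$ for explicit tensors, and showed that linear flattenings cannot exceed $2n-1$.

**Asymptotic rank.** OpenAI has recently been credited with proving that the exponent of matrix multiplication is $\omega=9/4$; see the account in [TB]. This gives explicit tight tensors of size $n$ with border rank $\Omega(n^{9/8})$. We use this result only for comparison. By Strassen [St88], asymptotic rank never exceeds $n^{2\omega/3}$, which is then $n^{3/2}$.

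**Counting parameters.** Let $L$ be a $K$-dimensional space of $n\times n\times n$ tensors. Its restrictions to format $a\times b\times c$ have at most $\min\{abc,\ K+n(a+b+c)\}$ parameters, while a rank-one tensor has about $a+b+c$. So this method proves at most $O(n+K^{2/3})$.

**Direct sums.** Strassen [St73] conjectured that rank is additive under direct sums. Schönhage [Sch] disproved the analogue for border rank, and Shitov [Sh] disproved the conjecture itself. For a direct sum of $m$ general $k\times k\times k$ tensors, counting parameters gives at most $O(mk+m^{2/3}k^2)$. Asymptotic rank gives at least $\Omega(mk^{9/8})$ and at most $mk^{3/2}$. I know of no earlier bound of the expected order $mk^2$.

### New results

**Theorem A (direct sums).** Let $(T_1,\dots,T_m)$ be a general tuple of 3-tensors of prescribed formats, and let $T=T_1\oplus\dots\oplus T_m$.

1. If all formats are equal, then
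$$\underline R(T)\ \ge\ \frac1{17}\sum_j R(T_j).$$
2. If all formats are $k\times k\times k$, then $\underline R(T)\ge m(k^2-1)/11$.
3. If the formats are arbitrary, with all dimensions at most $n$, then
$$\underline R(T)\ \ge\ \frac{1}{204\,(1+\log_2 n)^2}\sum_j R(T_j).$$

More generally, a direct sum of $m$ general tensors in $(\mathbb C^k)^{\otimes d}$ has border rank $\Theta_d(mk^{d-1})$.

Since $\underline R(T)\le R(T)\le\sum_jR(T_j)$, part 1 determines both the rank and the border rank of $T$ up to an absolute constant.

A support $\Phi\subset I_1\times I_2\times I_3$ is *free* if any two of its triples agree in at most one coordinate. Its *degree* is the largest number of triples that share one index in one coordinate.

**Theorem B (sparse tensors).** A general tensor with a free support $\Phi$ of degree at most $\Delta$ has border rank at least
$$\frac{|\Phi|}{13\sqrt\Delta}.$$

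**Corollary C.** For general weights $\theta$, the following bounds hold.

1. *Matrix multiplication:*
$$\underline R\Big(\sum_{i,j,k=1}^n\theta_{ijk}\,x_{ij}y_{jk}z_{ki}\Big)\ \ge\ \frac{n^{5/2}}{13}.$$
2. *Polynomial multiplication:*
$$\underline R\Big(\sum_{i,j=1}^n\theta_{ij}\,x_iy_jz_{i+j}\Big)\ \ge\ \frac{n^{3/2}}{13}.$$
3. *Subset convolution:* if $3\mid n$ and the sum runs over disjoint $U,W\subset[n]$, then
$$\underline R\Big(\sum\theta_{U,W}\,x_Uy_Wz_{U\cup W}\Big)=\Omega(2.38^n).$$

With all weights equal to $1$, these border ranks are $n^{\omega+o(1)}$, $2n-1$ and $2^n$. So general weights raise the exponent of each of these problems, even though multiplication by constants is free.

In part 1, the previous bound was $n^\omega$, and counting parameters gives only $O(n^2)$. The tensors in part 2 are tight, and counting parameters cannot give more than $O(n^{4/3})$ for them.

The last theorem shows that Theorem A(1) fails if the formats vary or if the summands share one factor.

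**Theorem D (limits of additivity).**

1. For every $m$ there are $m$ formats, with all dimensions at most $n=(2m+1)^{2m}$, for which general tensors satisfy
$$\underline R(T_1\oplus\dots\oplus T_m)\ \le\ \frac6m\sum_j\underline R(T_j).$$
So Theorem A(3) must lose a factor $\Omega(\log n/\log\log n)$.
2. Fix $a=\dim A$, $b$ and $c$. Let $T_j\in A\otimes B_j\otimes C_j$ be arbitrary, with $\dim B_j=b$ and $\dim C_j=c$. Then, in $A\otimes(\bigoplus B_j)\otimes(\bigoplus C_j)$,
$$\underline R(T_1+\dots+T_m)\ \le\ (b+c)\,m+O\big(m^{a/(a+1)}\big).$$

Part 2 has two consequences, proved in Section 6. First, for fixed $k$,
$$(2k-1)m\ \le\ \underline R(\langle k,k,m\rangle)\ \le\ 2km+o(m),$$
where the lower bound is due to Landsberg and Ottaviani [LO]. Second, Gondi's bound for exterior multiplication is asymptotically optimal per copy, when many copies share the factor $V$.

**Scope.** The supports in our lower bounds are explicit, but the coefficients are general. We do not improve the record for tensors whose entries can be written down in polynomial time. We also do not know whether the exponents in Corollary C are optimal.

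## 2. The main inequality

Let $V_1,\dots,V_d$ be finite-dimensional spaces, with $d\ge2$. Give $S=\operatorname{Sym}(V_1\oplus\dots\oplus V_d)$ its natural $\mathbb N^d$-grading. Its part of degree $(1,\dots,1)$ is $V_1\otimes\dots\otimes V_d$, so tensors are polynomials.

Fix real numbers $t=(t_1,\dots,t_d)\in(0,1)^d$. For a graded quotient $M$ of $S$, put
$$H(M)=\sum_{\alpha\in\mathbb N^d}\dim(M_\alpha)\,t^\alpha .$$
This converges, because $H(S)=\prod_i(1-t_i)^{-\dim V_i}$. We use the same notation after extending scalars.

For a linear space $L$ of tensors, let $(L)\subset S$ be the ideal it generates, and put
$$h_t(L)=\frac{H(S/(L))}{H(S)},\qquad u_i=\prod_{j\ne i}t_j .$$

**Theorem 2.1.** If $r=\underline R(L)$, then $h_t(L)\ge\prod_{i=1}^d(1-u_i)^r$. Equivalently,
$$\underline R(L)\ \ge\ \frac{-\log h_t(L)}{-\sum_i\log(1-u_i)} .$$

The proof differentiates a decomposition, as in Terracini's lemma, and then applies the standard exact-sequence estimate for Hilbert series (compare Fröberg [Fr]). Hilbert functions also serve as complexity measures in the method of shifted partial derivatives [Ka]. Here we differentiate with respect to the coefficients of the tensor. We then sum over all degrees, which makes $h_t$ multiplicative over disjoint sets of variables.

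*Proof.* We may assume $L\ne0$. Let $F_1,\dots,F_K$ be a basis of $L$. Let $\Omega$ be an algebraic closure of the rational function field $\mathbb C(\theta_1,\dots,\theta_K)$, and put $F=\sum_l\theta_lF_l$.

**Step 1: an approximate decomposition of $F$.** Let $\varphi$ be the polynomial map
$$(v_{s,i})\longmapsto\sum_{s=1}^r v_{s,1}\cdots v_{s,d},\qquad v_{s,i}\in V_i .$$
The ideal of the closure of its image is $\ker\varphi^*$, and forming this kernel commutes with field extension. Every element of $\ker\varphi^*$ vanishes on $L$, hence at $F$. So $F$ lies in the closure of the image of $\varphi$ over $\Omega$.

By curve selection there are vectors $v_{s,i}\in V_i\otimes\Omega((\varepsilon))$ with
$$\sum_{s=1}^r v_{s,1}\cdots v_{s,d}=F+\varepsilon G,\tag{1}$$
where $G$ has coefficients in $\Omega[[\varepsilon]]$.

This is the usual equivalence of the two definitions of border rank [BCS, Ch. 20]. To see it, choose a curve through $F$ whose general point lies in the image, and a curve in the source that dominates it. On the smooth projective model of the second curve, expand the coordinates at a point above $F$.

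**Step 2: differentiation.** In characteristic zero, the derivation $\partial_l=\partial/\partial\theta_l$ extends to $\Omega$. Extend it coefficientwise to $\Omega((\varepsilon))$, and then to $S'=S\otimes\Omega((\varepsilon))$, acting as zero on $S$. Put
$$q_{s,i}=\prod_{j\ne i}v_{s,j}.$$
Applying $\partial_l$ to (1) gives
$$F_l+\varepsilon\,\partial_lG=\sum_{s=1}^r\sum_{i=1}^d(\partial_lv_{s,i})\,q_{s,i}.$$
So the homogeneous ideal $J\subset S'$ generated by the $dr$ forms $q_{s,i}$ contains $F_l+\varepsilon\,\partial_lG$ for every $l$.

**Step 3: specialization.** Fix a degree $\alpha$. Form the matrix whose columns are the degree-$\alpha$ monomial multiples of the polynomials $F_l+\varepsilon\,\partial_lG$. Its entries lie in $\Omega[[\varepsilon]]$, and its columns lie in $J_\alpha$. Modulo $\varepsilon$, its rank is $\dim(L)_\alpha$. Reduction cannot increase rank, so $\dim J_\alpha\ge\dim(L)_\alpha$. Summing over $\alpha$ gives
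$$H(S/(L))\ge H(S'/J).\tag{2}$$

**Step 4: the cost of one generator.** Let $M$ be a graded quotient of $S'$, and let $q$ be a form of degree $\beta$. Then
$$\dim(M/qM)_\alpha\ \ge\ \dim M_\alpha-\dim M_{\alpha-\beta}.$$
Multiplying by $t^\alpha$ and summing gives
$$H(M/qM)\ge(1-t^\beta)H(M).$$
For $q=q_{s,i}$ we have $t^\beta=u_i<1$. The factors $1-u_i$ are positive, so we can apply this inequality to the generators of $J$ one at a time. We obtain
$$H(S'/J)\ \ge\ H(S)\prod_{i=1}^d(1-u_i)^r .$$
Together with (2), this proves the theorem. ∎

### Prescribed supports

Fix bases of the $V_i$ and call their elements *variables*. A support $\Phi$ is a set of $d$-tuples of variables, one from each $V_i$. Let $L_\Phi$ be the span of the corresponding monomials.

Select each variable of $V_i$ independently with probability $t_i$. Let $P_t(\Phi)$ be the probability that no tuple of $\Phi$ is selected entirely.

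**Corollary 2.2.**
$$\underline R(L_\Phi)\ \ge\ \frac{-\log P_t(\Phi)}{-\sum_i\log(1-u_i)} .$$

*Proof.* Give each monomial of degree $\alpha$ the probability $t^\alpha/H(S)$. The exponents of the variables are then independent geometric random variables, and a variable of $V_i$ has positive exponent with probability $t_i$.

The quotient $S/(L_\Phi)$ has as a basis the monomials divisible by no monomial of $\Phi$. Hence $h_t(L_\Phi)=P_t(\Phi)$, and Theorem 2.1 applies. ∎

Below we repeatedly use
$$u\le-\log(1-u)\le\frac{u}{1-u}\qquad(0\le u<1).\tag{3}$$

## 3. Proof of Theorem A

The direct sums with prescribed formats form the space $L_\Phi$, where $\Phi$ is a union of $m$ complete boxes on disjoint sets of variables. The events that different boxes contain a selected tuple are independent.

**Part 1.** Let the format be $a\times b\times c$, with $a\le b\le c$. Take
$$t=\Big(\frac1{2a},\frac1{2b},\frac1{2c}\Big).$$
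In a given box and a given factor, some variable is selected with probability at least $1-e^{-1/2}$. So each box contains a selected triple with probability at least
$$(1-e^{-1/2})^3>0.06>\tfrac1{17}.$$
By (3), $-\log P_t(\Phi)\ge m/17$.

Each $u_i$ is at most $1/(4ab)\le1/4$. By (3), the denominator in Corollary 2.2 is at most $1/(ab)$. Hence
$$\underline R(T)\ge\frac{m\,ab}{17}.\tag{4}$$
Every $a\times b\times c$ tensor has rank at most $ab$, so part 1 follows.

**Part 2 and higher order.** The case $k=1$ is trivial. For $k\ge2$ and order $d$, take every $t_i=1/k$. Each box contains a selected tuple with probability at least $(1-e^{-1})^d$. The denominator is at most $d/(k^{d-1}-1)$. Thus
$$\underline R(T)\ \ge\ \frac{-\log\big(1-(1-e^{-1})^d\big)}{d}\; m\,(k^{d-1}-1).$$
For $d=3$ the constant exceeds $0.097>1/11$. For every $d$, the matching upper bound is $R(T)\le mk^{d-1}$.

**Part 3.** Let $a_j\le b_j$ be the two smallest dimensions of $T_j$, so that $R(T_j)\le a_jb_j$. Sort the summands into classes according to the position of a smallest dimension and the integers
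$$\alpha=\lfloor\log_2a_j\rfloor,\qquad \beta=\lfloor\log_2b_j\rfloor .$$
There are at most $3(1+\log_2n)^2$ classes. So some class $\mathcal C$ satisfies
$$\sum_{j\in\mathcal C}a_jb_j\ \ge\ \frac{\sum_jR(T_j)}{3(1+\log_2n)^2}.$$

Every box in $\mathcal C$ contains a box of format $2^\alpha\times2^\beta\times2^\beta$, with the short side in a common position. Also $2^{\alpha+\beta}\ge a_jb_j/4$. Passing to a linear subspace cannot increase $\underline R(L)$, so (4) gives
$$\underline R(T)\ \ge\ \frac{|\mathcal C|\,2^{\alpha+\beta}}{17}\ \ge\ \frac1{68}\sum_{j\in\mathcal C}a_jb_j .$$
This proves part 3. ∎

## 4. Proof of Theorem B and Corollary C

We use Janson's inequality [AS, Theorem 8.1.1] in the following form. Suppose the elements of a finite set are selected independently. For each member $e$ of a family of subsets, let $E_e$ be the event that all of $e$ is selected. Put
$$\mu=\sum_e\Pr(E_e),\qquad \delta=\sum_{\{e,f\}}\Pr(E_e\cap E_f),$$
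where the second sum runs over unordered pairs of distinct intersecting members. Then no $E_e$ occurs with probability at most $e^{-\mu+\delta}$.

*Proof of Theorem B.* Take $t_1=t_2=t_3=p$, where $p=1/(2\sqrt\Delta)$. Then $\mu=|\Phi|p^3$.

There are at most $\frac32|\Phi|\Delta$ intersecting pairs of triples. Since $\Phi$ is free, each such pair involves exactly five variables. Therefore
$$\delta\le\tfrac32|\Phi|\Delta p^5=\tfrac38\mu,
\qquad\text{so}\qquad
-\log P_t(\Phi)\ge\tfrac58|\Phi|p^3 .$$
Since $p^2\le1/4$, inequality (3) gives $-3\log(1-p^2)\le4p^2$. By Corollary 2.2,
$$\underline R(L_\Phi)\ \ge\ \frac5{32}|\Phi|\,p=\frac{5|\Phi|}{64\sqrt\Delta}\ \ge\ \frac{|\Phi|}{13\sqrt\Delta}.\qquad∎$$

*Proof of Corollary C.* In each of the three supports, any two variables of a monomial determine the third. So the supports are free.

For part 1, $|\Phi|=n^3$ and $\Delta=n$.

For part 2, $|\Phi|=n^2$ and $\Delta=n$.

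For part 3, keep only the terms with $|U|=|W|=n/3$. Then
$$|\Phi|=\frac{n!}{((n/3)!)^3}\ge\frac{3^n}{(n+1)^2},\qquad \Delta=\binom{2n/3}{n/3}\le2^{2n/3}.$$
The claim follows because $3/2^{1/3}>2.381$. ∎

Theorem B also gives superlinear bounds for very sparse tensors. Let $n$ be odd, and let $D\subset\mathbb Z/n$ have $\Delta$ elements. The support
$$\{(i,j,i+j):\ i,j\in\mathbb Z/n,\ j-i\in D\}$$
is free, has degree $\Delta$, and has $\Delta n$ elements. A general tensor on it has border rank at least $n\sqrt\Delta/13$. This is superlinear however slowly $\Delta$ tends to infinity.

## 5. Proof of Theorem D(1)

The degeneration is a nested version of Schönhage's [Sch]. Put $q=2m+1$ and $r=q^{2m}$. For $1\le j\le m$, let $T_j\in A_j\otimes B_j\otimes C_j$ be general, where
$$\dim A_j=q^{m-j},\qquad \dim B_j=\dim C_j=q^{m+j}.$$
Counting parameters gives $\underline R(T_j)\ge r/3$. Also $R(T_j)\le\dim A_j\cdot\dim B_j=r$, so we may write
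$$T_j=\sum_{s=1}^r a_{sj}\otimes b_{sj}\otimes c_{sj}.$$

Consider the tensor
$$W=\sum_{s=1}^r\Big(\sum_ja_{sj}\Big)\otimes\Big(\sum_jb_{sj}\Big)\otimes\Big(\sum_jc_{sj}\Big).$$
It has rank at most $r$, and its $(j,j,j)$ block is $T_j$.

Write $B_{<j}=\bigoplus_{i<j}B_i$, and similarly for $B_{\ge j}$ and $C_{<j}$. Put $C=\bigoplus_iC_i$. For each $j$, subtract from $W$ its components in
$$A_j\otimes B_{<j}\otimes C\qquad\text{and}\qquad A_j\otimes B_{\ge j}\otimes C_{<j}.$$
Each of these has rank at most
$$q^{m-j}\sum_{i<j}q^{m+i}\le\frac r{q-1}.$$
So the resulting tensor $W'$ has rank at most $r+2mr/(q-1)=2r$.

The tensor $W'$ has the same diagonal blocks as $W$. Its $(j,j',j'')$ block vanishes unless $j'\ge j$ and $j''\ge j$.

Now scale $A_j$ by $\varepsilon^{-2j}$, and scale $B_j$ and $C_j$ by $\varepsilon^j$. The $(j,j',j'')$ block is multiplied by $\varepsilon^{j'+j''-2j}$. As $\varepsilon\to0$, exactly the diagonal blocks survive. Thus
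$$\underline R\Big(\bigoplus_jT_j\Big)\le2r\le\frac6m\sum_j\underline R(T_j).\qquad∎$$

## 6. Proof of Theorem D(2)

View $T_j$ as a $b\times c$ matrix $M_j$ with entries in $A$. We may assume $b\le c$. In this section, $\oplus$ denotes the block diagonal sum of matrices over the same space $A$. So we must bound $\underline R(M_1\oplus\dots\oplus M_m)$.

Write $M\succeq N$ if $N$ is a limit of matrices $PMQ$, with $P$ and $Q$ scalar matrices. This relation is transitive and compatible with $\oplus$, and it implies $\underline R(M)\ge\underline R(N)$. A diagonal matrix of size $r$ has tensor rank at most $r$.

Let $y_1,\dots,y_a$ be a basis of $A$. Put $\rho=ac$ and
$$J(x,y)=\begin{pmatrix}y&x\\x&0\end{pmatrix}.$$

The first lemma produces any $M$ together with a large diagonal remainder. It is a degeneration of the kind used in the speedup theorems of Coppersmith–Winograd and Strassen; see [AL]. The second lemma lets us reuse the remainder.

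**Lemma 6.1.** For every $x\in A$ and every $b\times c$ matrix $M$ over $A$,
$$\bigoplus_{l=1}^aJ(x,y_l)^{\oplus c}\ \succeq\ M\oplus xI_{2\rho-b-c}.$$

*Proof.* Put $U=\bigoplus_l y_lI_c$. After permuting rows and columns, the left side is
$$\begin{pmatrix}U&xI_\rho\\xI_\rho&0\end{pmatrix}.$$
Let $P$ and $Q$ be invertible. Multiplying on the left by $\operatorname{diag}(P,Q^{-1})$ and on the right by $\operatorname{diag}(Q,P^{-1})$ replaces $U$ by $PUQ$ and fixes the other three blocks. By taking limits, we may replace $U$ by $PUQ$ for arbitrary $\rho\times\rho$ matrices $P$ and $Q$.

Write $M=\sum_ly_lM^{(l)}$ with scalar matrices $M^{(l)}$. Then
$$M=\begin{pmatrix}M^{(1)}&\cdots&M^{(a)}\end{pmatrix}\,U\,\begin{pmatrix}I_c&\cdots&I_c\end{pmatrix}^{\mathsf T}.$$
So we may replace $U$ by $M$ padded with zeros. Now delete the first $c$ rows of the lower half and the first $b$ columns of the right half. Up to permutations, what remains is $M\oplus xI_{\rho-b}\oplus xI_{\rho-c}$. ∎

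Fix a set $\Sigma\subset\mathbb C$ of even size $s$. Let
$$\Gamma=\Big\{\sum_l\sigma_ly_l:\ \sigma_l\in\Sigma\Big\},$$
and let $D$ be the diagonal matrix whose entries are the $s^a$ elements of $\Gamma$.

**Lemma 6.2.** For each $l$,
$$D^{\oplus2}\oplus y_lI_{2s^{a-1}}\ \succeq\ \bigoplus_{x\in\Gamma}J(x,y_l).$$

*Proof.* Split $\Gamma$ into $s^{a-1}$ lines $\{x_0+\sigma y_l:\sigma\in\Sigma\}$. The part of $D$ on one line is $x_0I+y_lN$, where $N$ is diagonal with the elements of $\Sigma$ as its entries.

Let $\Sigma'\subset\Sigma$ have $s/2$ elements. Let $N'$ have one $2\times2$ Jordan block for each eigenvalue in $\Sigma'$. Both $N$ and $N'$ are similar to companion matrices, and two companion matrices differ in only one column. So $N'$ is similar to $N+E$ for some $E$ of rank at most one. It follows that
$$(x_0I+y_lN)\oplus(y_l)\ \succeq\ x_0I+y_lN'\ \succeq\ \bigoplus_{\sigma\in\Sigma'}J(x_0+\sigma y_l,\,y_l).$$
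Apply this to $\Sigma'$ and to its complement, on every line. ∎

*Proof of Theorem D(2).* Apply Lemma 6.2 $c$ times for each $l$. Then apply Lemma 6.1 once for each $x\in\Gamma$. This gives a diagonal matrix $Y$ of size $2\rho s^{a-1}$ such that, for any batch $\mathcal B$ of at most $s^a$ indices,
$$D^{\oplus2\rho}\oplus Y\ \succeq\ D^{\oplus(2\rho-b-c)}\oplus\bigoplus_{j\in\mathcal B}M_j .$$
Put $Z=D^{\oplus2\rho}$ and add $D^{\oplus(b+c)}$ to both sides:
$$Z\oplus Y\oplus D^{\oplus(b+c)}\ \succeq\ Z\oplus\bigoplus_{j\in\mathcal B}M_j .$$
The matrix $Z$ is returned, so one copy of it serves all $\lceil m/s^a\rceil$ batches. Every matrix on the left is diagonal. Therefore
$$\underline R\Big(\bigoplus_jM_j\Big)\ \le\ 2\rho s^a+(m+s^a)\Big(b+c+\frac{2\rho}s\Big).$$
Taking $s=2\lceil m^{1/(a+1)}\rceil$ proves the theorem. ∎

**Rectangular matrix multiplication.** Take every $M_j$ to be the same $k\times k$ matrix of independent variables. The block diagonal sum is then $\langle k,k,m\rangle$, so its border rank is at most $2km+o(m)$. Landsberg and Ottaviani [LO] proved that it is at least $(2k-1)m$.

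**Exterior multiplication.** Let $\dim V=v$, and let $M$ be the matrix of $V\otimes\Lambda^pV\to\Lambda^{p+1}V$. Here $b=\binom vp$ and $c=\binom v{p+1}$. Gondi's Koszul flattening [Go, §6] gives
$$\underline R(M)\ \ge\ \binom v{p+1}\frac v{v-p}=\frac v{v+1}(b+c).$$
The same flattening of $M^{\oplus m}$ is block diagonal with $m$ equal blocks. Combining this with Theorem D(2),
$$\frac v{v+1}(b+c)\ \le\ \lim_{m\to\infty}\frac{\underline R(M^{\oplus m})}m\ \le\ b+c .$$
The limit exists by subadditivity. So Gondi's bound gives the border rank per copy to within a factor $1+1/v$.
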